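# A short proof of local spectral equidistribution for Siegel cusp forms of degree two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski, Saha and Tsimerman (in the weight aspect) and Dickson (in weight and level) proved that the weighted Satake parameters of Siegel cusp forms of degree two equidistribute. We give a short classical proof of Dickson's theorem, for all his weights and with a better error term. It uses no Bessel models, Sugano formula, Kitaoka formula, exponential sum estimates or Bessel functions.

## 1. Introduction

### Setting

Let $k\ge 6$ be even and $N\ge1$. Let $\Gamma_0(N)$ be the group of $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in \mathrm{Sp}_4(\mathbb Z)$ with $C\equiv0 \bmod N$. It acts on the Siegel half-space $\mathbb H$ of points $Z=X+iY$. For a cusp form $f=\sum_T a(T;f)\,e(\operatorname{tr}TZ)$ of weight $k$ on $\Gamma_0(N)$, put
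$$\|f\|^2=\int_{\Gamma_0(N)\backslash\mathbb H}|f|^2\det Y^{k-3}\,dX\,dY .$$

Let $S$ be a finite set of primes not dividing $N$. Sums over $f$ run through any orthogonal basis of these cusp forms consisting of eigenforms of $T(p)$ and $T_1(p^2)$ for all $p\in S$.

The Satake parameters $(a,b)$ of $f$ at $p\in S$ are defined up to interchanging $a,b$ and inverting either. By [PS], they lie in the compact space $\mathcal Y_p$ of such orbits with $|a|^{\pm1},|b|^{\pm1}\le\sqrt p$. This gives a point $\pi_S(f)\in\mathcal Y_S=\prod_{p\in S}\mathcal Y_p$. On $\mathcal Y_p$ we use the coordinates
$$x=a+a^{-1},\qquad y=b+b^{-1}.$$
Weyl-invariant Laurent polynomials in $a,b$ are the symmetric polynomials in $x,y$.

Fix an imaginary quadratic field $K$ of discriminant $-d$, with class number $h_K$, quadratic character $\chi$, and $w_K$ roots of unity. Fix a character $\Lambda$ of its class group. Put $d_\Lambda=1$ if $\Lambda^2=1$, and $d_\Lambda=2$ otherwise. For an ideal class $c$, let $\mathsf S_c$ be the half-integral matrix of the corresponding reduced binary form. With
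$$c_k=\sqrt\pi\,(4\pi)^{3-2k}\,\Gamma(k-\tfrac32)\Gamma(k-2),$$
define
$$\alpha_f(T)=\frac{\sqrt{2c_k}}{\|f\|}\,\frac{a(T;f)}{(\det T)^{k/2-3/4}},\qquad 
\beta_f(n)=\Big(\frac{d_\Lambda}{2w_Kh_K}\Big)^{1/2}\sum_c\overline{\Lambda(c)}\,\alpha_f(n\mathsf S_c).$$
Then $|\beta_f(1)|^2$ is exactly the weight $\omega^{d,\Lambda}_{f,N,k}$ of [Di]. The measure to be studied is
$$\nu=\nu_{S,N,k}=\sum_f|\beta_f(1)|^2\,\delta_{\pi_S(f)} .$$

To describe its limit, put $\lambda_p=\sum_{\mathrm N\mathfrak p=p}\Lambda(\mathfrak p)\in\mathbb R$ and
$$g_p(t)=1-\lambda_pp^{-1/2}t+\chi(p)p^{-1}t^2,\qquad \kappa_p=1-\chi(p)/p .$$
The zeros of $g_p$ have modulus $\sqrt p$. Define a measure $\rho_p$ on $[-2,2]$ and a measure $\mu_p$ on the tempered part $|a|=|b|=1$ of $\mathcal Y_p$ by
$$d\rho_p(2\cos\theta)=\frac2\pi\,\frac{\sin^2\theta\,d\theta}{|g_p(e^{i\theta})|^2}\quad(0\le\theta\le\pi),\qquad d\mu_p=\frac{\kappa_p}2\,(x-y)^2\,d\rho_p(x)\,d\rho_p(y).$$
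Let $\mu_S=\prod_{p\in S}\mu_p$.

Thus $\mu_p$ has density $\kappa_p/\Delta_p$ with respect to the Sato–Tate probability measure of $\mathrm{USp}_4$, where $\Delta_p=|g_p(e^{i\theta_1})g_p(e^{i\theta_2})|^2$. Expanding $\Delta_p$ gives the inert, split and ramified formulas of [Di, §4]. So $\mu_p$ is the Bessel Plancherel measure defined there. (On $[0,\pi]^2$, the probability normalization requires the constant $8/\pi^2$ in place of the printed $4/\pi^2$.) We will see that $\mu_p$ has mass $1$.

**Theorem.**

1. *For every continuous $\varphi$ on $\mathcal Y_S$, we have $\nu(\varphi)\to\mu_S(\varphi)$ as $k+N\to\infty$, with $k\ge6$ even and $N$ prime to $S$.*

2. *Let $\varphi=\prod_{p\in S}\varphi_p$, where $\varphi_p$ is a symmetric polynomial in $x,y$ of total degree at most $e_p$. Put $L=\prod p^{e_p}$. Then, for every $\varepsilon>0$,*
$$|\nu(\varphi)-\mu_S(\varphi)|\ll_{d,\varepsilon}\frac{L^{1+\varepsilon}}{Nk}\,\|\varphi\|_{L^2(\mu_S)} .$$

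3. *If moreover $L\le (Nk)^2$, then*
$$|\nu(\varphi)-\mu_S(\varphi)|\le\tau(L)^4\Big(\frac{C_dL}{N^2k^2}\Big)^{k/2-2}\|\varphi\|_{L^2(\mu_S)},$$
*where $\tau$ is the divisor function and $C_d\ge1$ depends only on $d$.*

### Previous results

Dickson [Di, Theorems 1.1, 4.2 and 7.3] proved part 1, and part 2 with the larger error $N^{-1}k^{-2/3}L^{1+\varepsilon}\|\varphi\|_\infty$. The case $N=1$ of his theorem is due to Kowalski, Saha and Tsimerman [KST2].

Both proofs have two halves. First, Bessel models and Sugano's formula convert test functions into sums of Fourier coefficients over class groups of non-maximal orders. Second, these sums are estimated with Kitaoka's Fourier expansion of Poincaré series [Ki]. This requires Gauss sums, matrix Kloosterman sums, and Bessel function estimates in six ranges.

Softer arguments are known for parts of the problem:

- Dominated convergence gives orthogonality of Fourier coefficients without an error term ([KST1], [Di, §6]). Das [Da] has a quantitative version in any degree $n$, for $k\ge 2n+6$.
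- Knightly and Li [KL] avoid Sugano's formula by using a relative trace formula. Their weight $k$ is fixed and their limit measure is not explicit.

Kuga and Tsuzuki [KT] treat a variant with an extra central $L$-value in the weight. I know of no earlier proof of the full quantitative theorem that avoids Kitaoka's formula.

### What is new

The main contribution is the proof, which rests on two observations.

**Only the coefficients at the matrices $n\mathsf S_c$ are needed.** Andrianov's identity gives $\beta_f(n)=H_n(\pi_S(f))\beta_f(1)$ for explicit polynomials $H_n$. These do not span all test polynomials, but their products $H_mH_n$ do, with small coefficients. Such products are exactly what a Petersson formula averages.

**For these matrices the triangle inequality suffices.** We integrate the absolute values of the terms of a Poincaré series over one box and unfold.

The sharper bounds in parts 2 and 3 are by-products. Since $\|\varphi\|_{L^2(\mu_S)}$ is at most the supremum of $|\varphi|$ on the tempered set, part 2 contains the quantitative theorems of both [Di] and [KST2].

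Both observations have antecedents. For $N=1$ and $d=4$, Blomer [B] and Zhao [Z] combine Andrianov's identity with Kitaoka's formula. Zhao writes four particular test functions as quadratic expressions in the $H_n$. The determinant identity (9) below is of Jacobi–Trudi type; compare [SV]. The unfolding argument is in the spirit of Muić's $L^1$ criterion [M] and of the covering argument in [Du].

### Background used

Besides the bound of [PS], which is needed to state the theorem, we use the classical theory of binary quadratic forms and three textbook facts.

**(F1)** For half-integral $Q>0$ and even $k\ge6$, the Poincaré series
$$G_Q(Z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\det(CZ+D)^{-k}\,e(\operatorname{tr}Q\,\gamma Z)$$
converges absolutely and locally uniformly to a cusp form. Here $\Gamma_\infty$ is the group of integral translations. See [Kl, §6] and [CKM, §2].

**(F2)** $[\mathrm{Sp}_4(\mathbb Z):\Gamma_0(N)]=N^3\prod_{p\mid N}(1+p^{-1})(1+p^{-2})$.

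**(F3)** Let a similitude $\gamma$ with multiplier $\ell$ act by $f\mapsto \ell^k\det(CZ+D)^{-k}f(\gamma Z)$. For $p\nmid N$, the operators $T(p)$ and $T_1(p^2)$ are self-adjoint and have the coset representatives listed in §3. Their eigenvalues are
$$p^{3/2}(x+y)\qquad\text{and}\qquad p^2xy+p^2-1$$
respectively. In particular $x+y$ and $xy$ are real for every $f$. See [AZ, Ch. 3] and [RS, §6.1 and Appendix A].

## 2. Orthogonality of Fourier coefficients

Put $s=k/2-2\ge1$.

**Proposition 1.** *For positive integers $m,n$ with $mn\le(Nk)^2$,*
$$\Big|\sum_f\beta_f(m)\overline{\beta_f(n)}-\delta_{mn}\Big|\le\Big(\frac{C_d\,mn}{N^2k^2}\Big)^{s}.$$

For $\eta>0$, consider the box
$$\mathcal B=\{X+iY:\ 0\le X_{ij}<1,\quad 0<Y_{12}<\eta,\quad 2\eta<Y_{11}<3\eta<Y_{22}<4\eta\}.$$
It has Euclidean volume $\eta^3$. On $\mathcal B$ the eigenvalues of $Y$ lie in $(\eta,5\eta)$, and $Y$ is strictly reduced: $0<2Y_{12}<Y_{11}<Y_{22}$.

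Let $M(Z)$ be the number of $\gamma\in\Gamma_0(N)$ with $C\ne0$ and $Z\in\gamma\mathcal B$. Let $r$ be the least element of $\{1,2,4,\dots\}$ with $Nr\eta\ge1$.

**Lemma 2.** *If $M(Z)\neq0$, the smaller eigenvalue of $\operatorname{Im}Z$ is at most $1/(N^2\eta)$. Moreover $M(Z)\le4r^3$ for all $Z$.*

*Proof.* Let $Z_0=X+iY\in\mathcal B$. The usual formula for $\operatorname{Im}\gamma Z_0$ gives
$$(\operatorname{Im}\gamma Z_0)^{-1}=(CX+D)Y^{-1}\,{}^t(CX+D)+CY\,{}^tC\ \ge\ \eta\, C\,{}^tC .$$
If $0\ne C\equiv0\bmod N$, the right side has a diagonal entry at least $N^2\eta$. This proves the first claim.

Now suppose that $\gamma\in\Gamma_0(Nr)$ and that $\gamma\mathcal B$ meets $\mathcal B$. Since $1/(N^2r^2\eta)\le\eta$, the first claim at level $Nr$ forces $C=0$. So $\gamma Z=UZ\,{}^tU+R$, with $U\in\mathrm{GL}_2(\mathbb Z)$ and $R$ integral. Strict reducedness gives $U=\pm1$, and then $R=0$. Hence $\gamma=\pm1$.

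Each coset in $\Gamma_0(N)/\Gamma_0(Nr)$ therefore contributes at most $2$ to $M(Z)$. By (F2) there are at most $\frac32\cdot\frac54\,r^3<2r^3$ cosets. ∎

*Proof of Proposition 1.* By symmetry, assume $m\ge n$. Put $T=m\mathsf S_c$ and $Q=n\mathsf S_{c'}$. Unfolding shows that the inner product of $f$ with $G_Q$ is
$$2a(Q;f)\int_{Y>0}e^{-4\pi\operatorname{tr}QY}\det Y^{k-3}\,dY=2c_k(\det Q)^{3/2-k}a(Q;f).$$
Expand $G_Q$ in our basis and take the $T$-th coefficient:
$$\sum_f\alpha_f(T)\overline{\alpha_f(Q)}=(n/m)^{k-3/2}\,a(T;G_Q).\tag{1}$$
The sum in the proposition is obtained by multiplying (1) by $\frac{d_\Lambda}{2w_Kh_K}\overline{\Lambda(c)}\Lambda(c')$ and summing over $c,c'$.

*Terms with $C=0$.* These contribute $\#\{U\in\mathrm{GL}_2(\mathbb Z):{}^tUQU=T\}$ to $a(T;G_Q)$. This number is $\delta_{mn}w_K(\mathbf 1_{c'=c}+\mathbf 1_{c'=c^{-1}})$. Since
$$\sum_{c,c'}\overline{\Lambda(c)}\Lambda(c')(\mathbf 1_{c'=c}+\mathbf 1_{c'=c^{-1}})=\frac{2h_K}{d_\Lambda},$$
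they give the main term $\delta_{mn}$.

*Terms with $C\ne0$.* Let $b_T$ be the $T$-th Fourier coefficient of their sum. Put
$$F(Z)=e^{-2\pi\operatorname{tr}QY}\det Y^{k/2}.$$
The term of $G_Q$ indexed by $\gamma$ has modulus $F(\gamma Z)\det Y^{-k/2}$. Hence, for every $Y$,
$$|b_T|\,e^{-2\pi\operatorname{tr}TY}\det Y^{k/2}\le\int_{X\bmod1}\ \sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)\\ C\ne0}}F(\gamma Z)\,dX .$$
Integrate over the $Y$-range of $\mathcal B$, and unfold using the invariant measure $d^*Z=\det Y^{-3}dX\,dY$:
$$|b_T|\int_{\mathcal B}e^{-2\pi\operatorname{tr}TY}\det Y^{k/2}\,d^*Z\le\int_{\Gamma_\infty\backslash\mathbb H}M(Z)F(Z)\,d^*Z.\tag{2}$$

Choose $\eta=k/m$. A reduced matrix $\mathsf S_c$ has trace at most $d$ and eigenvalues at least $\frac12$. So $\operatorname{tr}TY\le5dk$ on $\mathcal B$, and the left side of (2) is at least
$$|b_T|\,e^{-10\pi dk}\,\eta^{2s+1}.$$

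On the right, let $u\le v$ be the eigenvalues of $Y$. Then $2\pi\operatorname{tr}QY\ge nv$. For functions of the eigenvalues, $dY$ becomes $\pi(v-u)\,du\,dv\le \pi v\,du\,dv$. By Lemma 2, the right side of (2) is at most
$$4\pi r^3\int_0^{1/(N^2\eta)}u^{s-1}\,du\int_0^\infty v^se^{-nv}\,dv=\frac{4\pi r^3\,(s-1)!}{(N^2\eta)^s\,n^{s+1}}.$$

Using $(s-1)!\le k^s$ and $k-\frac32=2s+\frac52$, we obtain
$$\Big(\frac nm\Big)^{k-3/2}|b_T|\le\frac{4\pi}k\,e^{10\pi dk}\Big(\frac{r^2n}m\Big)^{3/2}\Big(\frac{mn}{N^2k^2}\Big)^s .$$
Either $r=1$ or $r<2m/(Nk)$. Since $n\le m$ and $mn\le(Nk)^2$, both cases give $r^2n/m\le4$. Finally $k\le6s$, so summing over $c,c'$ proves the proposition with $C_d=17h_Ke^{60\pi d}$. ∎

## 3. Andrianov's identity

For $p\in S$, define polynomials $h_l=h_{p,l}(x,y)$ by
$$\sum_{l\ge0}h_l\,t^l=\frac{g_p(t)}{(1-xt+t^2)(1-yt+t^2)},\tag{3}$$
and set $h_l=0$ for $l<0$. These are real polynomials in $x+y$ and $xy$.

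For $n=\prod_{p\in S}p^{l_p}$, put $H_n=\prod_{p\in S}h_{p,l_p}$. This is a function on $\mathcal Y_S$, and it is real at each $\pi_S(f)$ by (F3).

The next identity is Andrianov's [A]. We prove it in the generality needed here.

**Proposition 3.** *If all prime factors of $n$ lie in $S$, then $\beta_f(n)=H_n(\pi_S(f))\,\beta_f(1)$.*

*Proof.* Fix $p\in S$ and write $\alpha=\alpha_f$, extended by zero to matrices that are not half-integral. Let $E$ run over $p+1$ matrices $\operatorname{diag}(1,p)U$, with $U\in\mathrm{SL}_2(\mathbb Z)$, whose rows span the $p+1$ sublattices of index $p$ in $\mathbb Z^2$.

The standard coset representatives are $\left(\begin{smallmatrix}\ell\,{}^tD^{-1}&RD\\0&D\end{smallmatrix}\right)$, with the following data.

| Operator | $\ell$ | $D$ | $R$ |
|---|---|---|---|
| $T(p)$ | $p$ | $1_2$ | $0$ |
| | | $E$ | $\operatorname{diag}(0,j/p)$, with $j \bmod p$ |
| | | $p1_2$ | $J/p$, with $J$ symmetric mod $p$ |
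| $T_1(p^2)$ | $p^2$ | $E$ | $0$ |
| | | $pE$ | $\left(\begin{smallmatrix}0&i/p\\ i/p&j/p^2\end{smallmatrix}\right)$, with $i\bmod p$ and $j\bmod p^2$ |
| | | $p1_2$ | $J/p$, with $J$ symmetric mod $p$ of rank one |

Let $T$ be half-integral. A representative contributes
$$(\ell/\det D)^{3/2}\,e(\operatorname{tr}T'R)\,\alpha(T'),\qquad T'=\ell^{-1}DT\,{}^tD,$$
to the normalized $T$-th coefficient of the image of $f$.

In the first five rows the exponential equals $1$. In the last row $T'=T$, and each line in $\mathbb F_p^2$ accounts for $p-1$ matrices $J$. Their exponentials sum to $p-1$ if the quadratic form $T$ vanishes on that line, and to $-1$ otherwise. The total is $p^2-1-p\,q(T)$, where $q(T)$ is the number of lines on which $T$ does not vanish.

Put $\alpha'(T)=p^{-1/2}\sum_E\alpha(p^{-1}ET\,{}^tE)$. By (F3), the two eigenvalue equations read
$$\begin{aligned}(x+y)\,\alpha(T)&=\alpha(pT)+\alpha(T/p)+\alpha'(T),\\ xy\,\alpha(T)&=\alpha'(pT)+\alpha'(T/p)-p^{-1}q(T)\,\alpha(T).\end{aligned}\tag{4}$$

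Let $p\nmid m$. The form $\mathsf S_c$ is $\mathrm N(\xi)/\mathrm N\mathfrak c$ on an ideal $\mathfrak c$ in the class $c$. It vanishes mod $p$ on exactly $1+\chi(p)$ sublattices of index $p$. These are the ideals $\mathfrak{pc}$ with $\mathrm N\mathfrak p=p$, and the restriction to $\mathfrak{pc}$ is equivalent to $p\mathsf S_{\mathfrak pc}$. All the $\mathsf S_c$ are primitive. So for $T=m\mathsf S_c$,
$$\alpha'(T)=p^{-1/2}\sum_{\mathrm N\mathfrak p=p}\alpha(m\mathsf S_{\mathfrak pc}),\qquad\alpha(T/p)=\alpha'(T/p)=0,\qquad q(T)=p\kappa_p,$$
while $q(p^lT)=0$ for $l\ge1$.

Put $\beta=\beta_f(m)$ and $\Phi=\sum_{l\ge0}\beta_f(p^lm)t^l$. Let $\Psi$ be the same formal series with $\alpha'$ in place of $\alpha$. Its constant term is $\lambda_pp^{-1/2}\beta$. With $z=t+t^{-1}$, the equations (4) for $T=p^lm\mathsf S_c$ give
$$(x+y)\Phi=z\Phi-t^{-1}\beta+\Psi,\qquad xy\,\Phi=z\Psi-t^{-1}\lambda_pp^{-1/2}\beta-\kappa_p\beta .$$
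Eliminating $\Psi$ gives $(z-x)(z-y)\Phi=t^{-2}g_p(t)\beta$. By (3), this says that $\beta_f(p^lm)=h_{p,l}\,\beta_f(m)$. Apply this at each prime dividing $n$. ∎

As $H_n(\pi_S(f))$ is real, Proposition 3 yields
$$\nu(H_mH_n)=\sum_f\beta_f(m)\overline{\beta_f(n)}.\tag{5}$$

## 4. The products $H_mH_n$

**Proposition 4.** *For $m,n$ with all prime factors in $S$,*
$$\mu_S(H_mH_n)=\delta_{mn}.\tag{6}$$
*In particular $\mu_S$ has mass $1$. Every $\varphi$ as in part 2 of the Theorem can be written as*
$$\varphi=\sum_{mn\mid L}c_{m,n}H_mH_n,\qquad\sum_{m,n}|c_{m,n}|\le\tau(L)^4\,\|\varphi\|_{L^2(\mu_S)}.\tag{7}$$

*Proof.* Both statements factor over $S$. So we take $S=\{p\}$ and drop the subscript $p$.

*One variable.* Define monic polynomials $P_i$ of degree $i$ by
$$\sum_{i\ge0}P_i(x)t^i=\frac{g(t)}{1-xt+t^2}.$$
These are Bernstein–Szegő polynomials [Sz, §2.6], and we recall why they are orthogonal. Put $\sigma_0=\kappa$, and $\sigma_i=1$ for $i\ge1$. For $x=z+z^{-1}$, the coefficient of $t^i$ in $(1-xt+t^2)^{-1}$ is $(z^{i+1}-z^{-i-1})/(z-z^{-1})$. Hence
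$$\sigma_i\,(z-z^{-1})P_i(x)=z^{i+1}g(z^{-1})-z^{-i-1}g(z).$$
Take $z=e^{\sqrt{-1}\,\theta}$ and use the symmetry $\theta\mapsto-\theta$. For $0\le j\le i$ we get
$$\sigma_i\int P_iP_j\,d\rho=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{(1-z^2)\,z^iP_j(z+z^{-1})}{g(z)}\,d\theta=\delta_{ij},\tag{8}$$
because the integrand is holomorphic on $|z|\le1$, with value $\delta_{ij}$ at $0$.

*Two variables.* For $i>j\ge0$, put
$$V_{ij}=\frac{P_i(x)P_j(y)-P_j(x)P_i(y)}{x-y}.$$
In an inner product of two of these, the denominators cancel the factor $(x-y)^2$ in $\mu$. So (8) shows that the $V_{ij}$ are orthogonal in $L^2(\mu)$, with $\|V_{ij}\|^2=\kappa/\sigma_j$. This equals $1$ if $j=0$, and it is always at least $\frac12$.

Multiplying (3) by $1-yt+t^2$, or by $1-xt+t^2$, gives
$$P_i(x)=(h_i+h_{i-2})-y\,h_{i-1},\qquad P_i(y)=(h_i+h_{i-2})-x\,h_{i-1}.$$
Substituting these into $V_{ij}$, we find
$$V_{ij}=h_{i-1}(h_j+h_{j-2})-h_{j-1}(h_i+h_{i-2}).\tag{9}$$
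In particular $V_{i0}=h_{i-1}$, which proves (6).

*The expansion.* Let $\varphi$ have degree at most $e$. For $e=0$, (7) is trivial, so let $e\ge1$. The polynomial $(x-y)\varphi$ is antisymmetric of degree at most $e+1$. Hence $\varphi$ is a combination of the $V_{ij}$ with $i+j\le e+1$, and there are at most $(e+1)^2$ of these. By Parseval and Cauchy–Schwarz, the moduli of the coefficients sum to at most $\sqrt2\,(e+1)\|\varphi\|_{L^2(\mu)}$.

By (9), each such $V_{ij}$ is a signed sum of at most four products $h_lh_{l'}$ with $l+l'\le e$. Since $4\sqrt2\,(e+1)\le(e+1)^4$, (7) follows. ∎

## 5. Proof of the Theorem

By (5), (6) and (7),
$$\nu(\varphi)-\mu_S(\varphi)=\sum_{mn\mid L}c_{m,n}\Big(\sum_f\beta_f(m)\overline{\beta_f(n)}-\delta_{mn}\Big).$$
Part 3 now follows from Proposition 1. Taking $\varphi=1$ and $L=1$ shows that, for all $N$ and $k$,
$$\nu(1)\le1+(C_d/k^2)^{k/2-2}\ll_d1.\tag{10}$$

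*Part 2.* If $C_dL\le(Nk)^2$, this follows from part 3, since $k/2-2\ge1$.

Suppose instead that $C_dL>(Nk)^2$. On $\mathcal Y_p$, the series (3) is majorized coefficientwise by $(1-\sqrt p\,t)^{-6}$. Hence $|H_n|\le\tau(n)^5\sqrt n$ on $\mathcal Y_S$. By (7) and (10),
$$|\nu(\varphi)-\mu_S(\varphi)|\ll_d\sup_{\mathcal Y_S}|\varphi|\ll_\varepsilon L^{1/2+\varepsilon}\|\varphi\|_{L^2(\mu_S)} .$$
This suffices, because $L^{1/2}<C_d^{1/2}L/(Nk)$.

*Part 1.* The functions $x+y$ and $xy$, taken at all $p\in S$, separate the points of $\mathcal Y_S$. Let $\mathcal Y'$ be the compact subset on which they are all real. It supports $\mu_S$, and by (F3) it supports every $\nu$.

By Stone–Weierstrass, polynomials in these functions are dense in $C(\mathcal Y')$. Each monomial is a product function, and $Nk\to\infty$. So part 2 gives convergence for every polynomial. The uniform bound (10) extends this to every continuous function. ∎
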